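\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\Sch}{\mathscr{S}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
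\newtheorem{defn}[lem]{Definition}
\newtheorem*{eg}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notn}{Notation}

\title{Decomposable Specht modules for $2$-separated partitions over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
2020 Mathematics subject classification: 20C08, 20C30, 20G43
\end{center}

\begin{abstract}
Let $S_\lambda$ be a Specht module for the Iwahori--Hecke algebra of $\mathfrak{S}_n$ at $q=-1$, over any field. We decide whether $S_\lambda$ is decomposable for every $2$-separated partition $\lambda$. This class contains all hooks of odd size, and the result includes the case of the symmetric group in characteristic $2$. We first show that $S_\lambda$ has the same endomorphism algebra as the tensor product of a Weyl module and a dual Weyl module for a general linear group. We then classify the indecomposable tensor products of this kind. When the characteristic is not $2$, the eigenvalues of a Casimir element settle most cases. In characteristic $2$ a further family of indecomposable modules appears, indexed by pairs of rectangles.
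\end{abstract}

\section{Introduction}

The Specht modules $S_\lambda$, indexed by the partitions $\lambda$ of $n$, are the starting point for the representation theory of the symmetric group $\mathfrak{S}_n$ and of its Iwahori--Hecke algebra over a field $\F$. By work of James \cite{j} and Dipper and James \cite{dj}, they are indecomposable unless the quantum characteristic is $2$, that is, unless $q=-1$. At $q=-1$ it is an open problem to say which of them decompose.

The first family to be understood was that of the hooks $(a,1^b)$. Murphy \cite{mu} treated these when $\Char\F=2$, and Speyer \cite{sp} treated all other fields. Dodge and Fayers \cite{df} found decomposable modules $S_{(a,3,1^b)}$ in characteristic $2$, by determining which irreducible Specht modules occur as summands. They observed that all examples then known were labelled by \emph{$2$-separated} partitions. Such a partition $\rho_k[\alpha,\beta]$ is built from a staircase $\rho_k$ by attaching horizontal dominoes according to a partition $\alpha$, and vertical dominoes according to a partition $\beta$. The hooks of odd size have at most one part in each of $\alpha$ and $\beta$.

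There have since been two main advances on this class. Donkin and Geranios \cite{dg} decomposed $S_\lambda$ over any field when $\alpha$ and $\beta$ each have one part, and found further decomposable modules $S_{(a,3,1^b)}$. Bessenrodt, Bowman and Sutton \cite{bbs} decomposed $S_\lambda$ for arbitrary $\alpha$ and $\beta$ over $\mathbb{C}$, where it is semisimple. In other directions, Geranios and Higgins \cite{gh} have found families of Specht modules with one-dimensional endomorphism algebra, and Hemmer \cite{he} has shown that in characteristic $2$ only hooks can have a trivial summand.

Here we settle the decomposability of $S_\lambda$ for all $2$-separated partitions over all fields (Theorem~\ref{main}). The first step is an isomorphism
\[\End(S_{\rho_k[\alpha,\beta]})\cong\End_{\GL_N}\bigl(\Delta(\alpha')\otimes\nabla(\beta')\bigr)\qquad(N\geq|\alpha|+|\beta|),\]
and the second is to find out when the tensor product on the right is indecomposable. If $\alpha$ and $\beta$ each have at least two nodes, this happens only for a row paired with a column, or for two rectangles in characteristic $2$. We do not treat partitions which are not $2$-separated; some of these also label decomposable modules \cite{bbs}.

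Several of our ideas have precedents. Comparing Specht modules with modules for quantum $\GL_n$, by means of block components and Steinberg's tensor product theorem, is the method of \cite{dg}. Muth, Speyer and Sutton \cite{mss} used a Morita equivalence to turn certain level two Specht modules into tensor products of exterior powers. For large $k$ we are working in RoCK blocks, whose connection with Schur algebras is due to Turner \cite{tu} and Evseev and Kleshchev \cite{ek}, although we do not use their theorems. The use of divided power functors, and of generalised eigenspaces, follows \cite{sp}.

Section 2 fixes notation and lists the results that we quote.

Section 3 introduces $2$-separated partitions and proves the isomorphism above.

Section 4 gives necessary conditions for the tensor product to be indecomposable. It also proves their sufficiency in enough cases to finish the classification when $\Char\F\neq2$.

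Section 5 studies the action of the Lie algebra on the tensor product for two rectangles in characteristic $2$.

Section 6 applies this to the remaining case, and ends with the full classification.

\section{Hecke algebras and polynomial modules}

Throughout, $\F$ is a field of characteristic $p\geq0$, and congruence modulo $0$ means equality. All modules are finite-dimensional.

\begin{notn}
For a partition $\lambda$ we write $\lambda'$ for its conjugate, $|\lambda|$ for its size and $\ell(\lambda)$ for its number of non-zero parts. The dominance order is $\trianglerighteq$. A node $(i,j)$ has \emph{content} $j-i$, and its \emph{residue} is its content modulo $2$. We put $\rho_k=(k,k-1,\dots,1)$ for $k\geq0$. These are the $2$-cores.
\end{notn}

\subsection{The Iwahori--Hecke Algebra}

Let $\HH_n$ be the Iwahori--Hecke algebra of $\mathfrak{S}_n$ over $\F$ with parameter $q=-1$, so that $\HH_n=\F\mathfrak{S}_n$ when $p=2$. Let $S_\lambda$ be the Dipper--James Specht module. The trivial and sign modules coincide, and we denote this module by $\one_n$. We write $Y\circ Y'$ for the induction product.

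Two Specht modules for $\HH_n$ lie in the same block if and only if their labels have the same $2$-core. The $2$-core of a partition determines, and is determined by, the difference between its numbers of nodes of residues $0$ and $1$. The module $S_{\rho_k}$ is simple. The usual duality on $\HH_n$-modules fixes simple modules and commutes with $\circ$.

\subsection{Polynomial Modules}

Let $G$ be the group scheme $\GL_N$ over $\F$, with natural module $E$ and standard basis $e_1,\dots,e_N$. We write $\Delta(\lambda)$, $\nabla(\lambda)$, $L(\lambda)$ and $T(\lambda)$ for the Weyl, dual Weyl, simple and indecomposable tilting modules, and $v_\lambda$ for a highest weight vector. For a composition $\gamma$ we put $S^\gamma E=S^{\gamma_1}E\otimes S^{\gamma_2}E\otimes\cdots$, and we define $\Lambda^\gamma E$ likewise. The matrix units $X_{ij}$ and the divided powers $X_{ij}^{(r)}$ ($i\neq j$) lie in the hyperalgebra $\Dist(G)$. A \emph{singular} vector is a weight vector killed by all $X_{ij}^{(r)}$ with $i<j$ and $r\geq1$.

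The category of polynomial modules of degree $w$ is independent of $N\geq w$. Unless we say otherwise, $N$ is as large as we please. We use the following facts; see \cite{gr,ja} for (P1).

\begin{enumerate}[label=(P\arabic*)]
\item Good filtrations are inherited by tensor products, direct summands and restrictions to Levi subgroups. In a module with a good filtration, the multiplicity of $\nabla(\lambda)$ is the dimension of the space of singular vectors of weight $\lambda$. If $\lambda$ is a maximal weight, then $\nabla(\lambda)$ is a quotient. Contravariant duality exchanges $\Delta(\lambda)$ and $\nabla(\lambda)$. The module $\Delta(\lambda)$ is the submodule of $\Lambda^{\lambda'}E$ generated by its highest weight vector.

\item \cite[Theorem II.2.16]{abw} For a partition $\beta$ and $1\leq t\leq\beta_{i+1}$, let $\beta(i,t)$ be the composition obtained by replacing $\beta_i,\beta_{i+1}$ with $\beta_i+t,\beta_{i+1}-t$. Define $\square_{i,t}:\Lambda^{\beta(i,t)}E\to\Lambda^\beta E$ by comultiplying into $\Lambda^{\beta_i}E\otimes\Lambda^tE\otimes\Lambda^{\beta_{i+1}-t}E$ and then multiplying the last two of these factors. The quotient of $\Lambda^\beta E$ by the images of all the $\square_{i,t}$ is $\nabla(\beta')$.

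\item \cite{do93,to} For $N\geq w$, the module $\Lambda^w(E\otimes\F^N)$ is a full tilting module in degree $w$, and its endomorphism algebra is again the Schur algebra. So $\Theta=\Hom_G(\Lambda^w(E\otimes\F^N),-)$ takes polynomial modules of degree $w$ to polynomial modules of degree $w$. This functor is exact and fully faithful on modules with a good filtration, and $\Theta\nabla(\lambda)\cong\Delta(\lambda')$. For such modules there is a natural associative isomorphism $\Theta(Z\otimes Z')\cong\Theta Z\otimes\Theta Z'$.
\end{enumerate}

\begin{defn}
For partitions $\mu$ and $\nu$, put $M(\mu,\nu)=\Delta(\mu)\otimes\nabla(\nu)$. A \emph{constituent} of $M(\mu,\nu)$ is a partition $\lambda$ for which the Littlewood--Richardson coefficient $c^\lambda_{\mu\nu}$ is non-zero.
\end{defn}

The contravariant dual of $M(\mu,\nu)$ is $M(\nu,\mu)$. So we may interchange $\mu$ and $\nu$ when discussing decomposability.

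\subsection{The Quantum General Linear Group}

Let $\bG_N$ be the quantum general linear group of \cite{do98} at $q=-1$, with natural module $\bE$ and modules $\Delta_q(\lambda)$, $\nabla_q(\lambda)$, $L_q(\lambda)$ and $T_q(\lambda)$. When $p=2$ this is just $\GL_N$. The statements about good filtrations in (P1) remain true. Simple polynomial modules whose labels have different $2$-cores lie in different blocks \cite{co}. The following facts come from \cite{do98}; see also the summary in \cite[Section 2]{dg}.

\begin{enumerate}[label=(Q\arabic*)]
\item For $N\geq n$, the Schur functor $\Sch=\Hom_{\bG_N}(\bE^{\otimes n},-)$ from polynomial modules of degree $n$ to $\HH_n$-modules is exact. It takes $\otimes$ to $\circ$ and $\nabla_q(\lambda)$ to $S_\lambda$. It is fully faithful on the modules $S^\gamma\bE$, and also on the modules $\Lambda^\gamma\bE$.

\item For $m\leq N$, truncation from $\bG_N$ to $\bG_m$ is exact and respects tensor products. It takes $\nabla_q(\lambda)$ to $\nabla_q(\lambda)$ if $\ell(\lambda)\leq m$. Suppose $Z$ has a good filtration all of whose labels have at most $m$ parts, and let $\bar Z$ be its truncation. Then truncation induces an isomorphism from $\Sch Z$ to $\Phi\bar Z$, where $\Phi=\Hom_{\bG_m}(\bE^{\otimes n},-)$.

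\item For every $m$, the algebra $\HH_n$ maps onto the commutant of $\bG_m$ on $\bE^{\otimes n}$ \cite{dps}. The indecomposable summands of $\bE^{\otimes n}$ are the $T_q(\lambda)$ for which $\lambda$ is a partition of $n$ into at most $m$ distinct parts.

\item Write $X^F$ for the Frobenius pull-back to $\bG_m$ of a $\GL_m$-module $X$. If $\lambda^0$ is $2$-restricted, then $L_q(\lambda^0+2\delta)\cong L_q(\lambda^0)\otimes L(\delta)^F$. Put $\rho=\rho_{m-1}$ and $\St=\nabla_q(\rho)=L_q(\rho)$. The functor $\Sigma X=\St\otimes X^F$ is fully faithful, and it takes $\nabla(\delta)$ and $T(\delta)$ to $\nabla_q(\rho+2\delta)$ and $T_q(\rho+2\delta)$. (For $p=2$, see also \cite[II.3.19, II.10.5, E.9]{ja}.)
\end{enumerate}

\section{Specht Modules for $2$-Separated Partitions}

\begin{defn}
Let $k\geq0$, and let $\alpha,\beta$ be partitions with $\ell(\alpha)+\ell(\beta)\leq k+1$. Let $\rho_k[\alpha,\beta]$ be the partition obtained from $\rho_k$ by adding $2\alpha_i$ nodes to row $i$ and $2\beta_j$ nodes to column $j$, for all $i$ and $j$. Partitions of this form are called \emph{$2$-separated}.
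\end{defn}

Note that $\rho_k[\alpha,\beta]$ has $2$-core $\rho_k$, and that its conjugate is $\rho_k[\beta,\alpha]$.

\begin{eg}
The hooks of odd size are $\rho_1[(r),(s)]=(2r+1,1^{2s})$ and $\rho_2[(r),(s)]=(2r+2,1^{2s+1})$. The partitions studied in \cite{df} are $\rho_2[(r,1),(s)]=(2r+2,3,1^{2s})$. We also have $\rho_3[(1^2),(1^2)]=(5,4,2,2,1)$.
\end{eg}

For hooks the answer to our question is as follows.

\begin{thm}\label{hooks}
Let $a>b\geq2$. If $a+b$ is even, then $S_{(a,1^b)}$ is indecomposable. Suppose $a+b$ is odd.
\begin{enumerate}
\item \textup{\cite{mu}} If $p=2$, then $S_{(a,1^b)}$ is indecomposable if and only if $a-1\equiv b\pmod{2^L}$, where $2^{L-1}\leq b<2^L$.
\item \textup{\cite{sp}} If $p\neq2$, then $S_{(a,1^b)}$ is indecomposable if and only if $b\leq3$ and $p$ divides $\lceil a/2\rceil$.
\end{enumerate}
\end{thm}

We shall use part 1 in the final section. Part 2 will be a special case of our results. We begin by extending \cite[Theorem 3.2]{sp}, so that we may take $k$ to be large.

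\begin{lem}\label{branching}
The modules $S_{\rho_k[\alpha,\beta]}$ and $S_{\rho_{k+1}[\alpha,\beta]}$ have isomorphic endomorphism algebras.
\end{lem}

\begin{proof}
Call the two partitions $\lambda$ and $\lambda^+$, and put $r=k+1$. No removable node of $\lambda$ has residue $k$. There are $r$ addable nodes of this residue, one in each of the first $r-\ell(\beta)$ rows and one in each of the first $\ell(\beta)$ columns. Adding them all gives $\lambda^+$, and they are the only removable nodes of $\lambda^+$ of residue $k$.

Let $\mathsf e$ and $\mathsf f$ be the restriction and induction functors for this residue. They are exact and biadjoint, and there is a functor $\mathsf f^{(r)}$ with $\mathsf f^r\cong(\mathsf f^{(r)})^{\oplus r!}$ \cite{cr}. As in the proof of \cite[Theorem 3.2]{sp}, the branching rules give
\[\mathsf f^{(r)}S_\lambda\cong S_{\lambda^+},\qquad\mathsf e^rS_{\lambda^+}\cong S_\lambda^{\oplus r!}.\]
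(The Specht filtrations involved split because they are the images under $\Sch$ of good filtrations with a single label.) By adjunction, $\End(S_\lambda)$ and $\End(S_{\lambda^+})$ therefore have the same dimension.

If $0\neq\varphi\in\End(S_\lambda)$, then $\Hom(\mathsf f^r\im\varphi,S_{\lambda^+})\cong\Hom(\im\varphi,S_\lambda^{\oplus r!})\neq0$. By exactness $\mathsf f^{(r)}\varphi\neq0$. So the algebra map induced by $\mathsf f^{(r)}$ is injective, and hence bijective.
\end{proof}

Now fix $k$, and put $\rho=\rho_k$ and $m=k+1$. For a module over $\HH_n$, or a polynomial module over a quantum group, let $\pr$ denote projection onto the blocks with $2$-core $\rho$. This commutes with $\Sch$ and with truncation. Until the proof of Theorem \ref{tensor} is complete, the classical group $G$ is $\GL_m$.

\begin{lem}\label{pieri}
Suppose $|\alpha|+|\beta|+s\leq k$. The partitions with $2$-core $\rho$ obtained from $\rho[\alpha,\beta]$ by adding a horizontal strip of size $2s$ are the partitions $\rho[\alpha^+,\beta]$, where $\alpha^+/\alpha$ is a horizontal strip of size $s$. Those obtained by adding a vertical strip of size $2s$ are the partitions $\rho[\alpha,\beta^+]$, where $\beta^+/\beta$ is a horizontal strip of size $s$.
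\end{lem}

\begin{proof}
Put $\lambda=\rho[\alpha,\beta]$. Since $\ell(\alpha)+\ell(\beta)\leq k$, every addable node of $\lambda$ has residue $k$. Each row of a horizontal strip starts at an addable node. So the strip has equally many nodes of each residue if and only if all its rows have even length.

For $i\geq2$, row $i$ of the strip may have any length up to $\lambda_{i-1}-\lambda_i$. This bound is $1+2(\alpha_{i-1}-\alpha_i)$ for $i\leq k+1-\ell(\beta)$, and is at most $1$ for larger $i$. The first claim follows, and the second is its conjugate.
\end{proof}

A partition with at most $m$ parts has $2$-core $\rho$ if and only if it has the form $\rho+2\delta$, as one sees from its $m$ beta-numbers. By the tensor product theorem in (Q4), it follows that
\begin{equation}\label{projection}
\pr(Z\otimes X^F)=(\pr Z)\otimes X^F
\end{equation}
for all polynomial modules $Z$ over $\bG_m$ and $X$ over $G$.

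\begin{lem}\label{xi}
Let $w\leq k$ and $n=|\rho|+2w$. There is an exact, fully faithful functor $\Xi$ from polynomial $G$-modules of degree $w$ to $\HH_n$-modules such that $\Xi\Theta\cong\Phi\Sigma$. Its essential image is closed under submodules and quotients.
\end{lem}

\begin{proof}
Every partition $\rho+2\delta$ with $|\delta|=w$ has at most $m$ parts, and these parts are distinct. By (Q3) and (Q4), we have $\pr(\bE^{\otimes n})\cong\Sigma T$ for a full tilting $G$-module $T$ of degree $w$, and $\HH_n$ maps onto $R=\End_G(T)^{\mathrm{op}}$. In these terms $\Phi\Sigma\cong\Hom_G(T,-)$.

The modules $T$ and $\Lambda^w(E\otimes\F^m)$ have the same indecomposable summands. So by (P3) there is a Morita equivalence from the Schur algebra to $R$ which carries $\Theta$ to $\Hom_G(T,-)$. Let $\Xi$ be this equivalence followed by inflation to $\HH_n$.
\end{proof}

To locate the Specht modules in the image of $\Xi$, we imitate the presentation in (P2).

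\begin{defn}
For $s\geq0$ put $I_sY=\pr(\one_{2s}\circ Y)$. For a composition $\gamma$ put $I_\gamma=I_{\gamma_1}I_{\gamma_2}\cdots$. Fix non-zero maps $\one_{2r}\circ\one_{2s}\to\one_{2r+2s}$ and $\one_{2r+2s}\to\one_{2r}\circ\one_{2s}$; each is unique up to a scalar. The module $I_rI_sY$ is a natural direct summand of $\pr(\one_{2r}\circ\one_{2s}\circ Y)$. Using its inclusion and projection, we obtain natural transformations
\[\mathsf m:I_rI_s\to I_{r+s},\qquad\mathsf d:I_{r+s}\to I_rI_s.\]
Define $\theta_{i,t}:I_{\beta(i,t)}\to I_\beta$ in the same way as $\square_{i,t}$, with $\mathsf d$ and $\mathsf m$ in place of comultiplication and multiplication.
\end{defn}

These functors have two lifts to the quantum group, namely
\[I^S_sZ=\pr(S^{2s}\bE\otimes Z)\qquad\text{and}\qquad I^\Lambda_sZ=\pr(\Lambda^{2s}\bE\otimes Z).\]
Here we use the fact that $\Sch$ takes both $S^{2s}\bE$ and $\Lambda^{2s}\bE$ to $\one_{2s}$. By (Q1) the two maps fixed above lift in both cases. Hence so do $\mathsf m$, $\mathsf d$ and $\theta_{i,t}$, and we keep the same names for the lifts.

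\begin{lem}\label{cokernel}
Suppose $|\alpha|+|\beta|\leq k$. Then $I_\beta S_{\rho+2\alpha}\cong\Xi(\Lambda^\beta E\otimes\Delta(\alpha'))$. The quotient of this module by the images of all the $\theta_{i,t}$ is isomorphic to $\Xi M(\alpha',\beta')$.
\end{lem}

\begin{proof}
Let $\gamma$ be any composition of $|\beta|$. By Lemma \ref{pieri}, the module $I^S_\gamma\nabla_q(\rho+2\alpha)$ has a good filtration with labels of the form $\rho+2\delta$, and these have at most $m$ parts. So (Q1), (Q2) and (Q4) give
\begin{equation}\label{truncate}
I_\gamma S_{\rho+2\alpha}\cong\Phi\bigl(I^S_\gamma\,\Sigma\nabla(\alpha)\bigr),
\end{equation}
where $I_\gamma^S$ is now computed over $\bG_m$. These isomorphisms are compatible with $\mathsf m$ and $\mathsf d$.

For $s\leq k$, Lemma \ref{pieri} gives $I^S_s\St\cong\nabla_q(\rho+(2s))\cong\Sigma S^sE$. By \eqref{projection} we obtain isomorphisms, natural in $X$,
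\[I_s^S\,\Sigma X=(I^S_s\St)\otimes X^F\cong\Sigma(S^sE\otimes X).\]
Also by \eqref{projection}, the maps $\mathsf m$ and $\mathsf d$ at $\Sigma X$ are obtained from those at $\St$ by tensoring with the identity map of $X^F$. Since $\Sigma$ is fully faithful, for $r+s\leq k$ they take the form $\Sigma(\mathsf m^\flat\otimes\id_X)$ and $\Sigma(\mathsf d^\flat\otimes\id_X)$, where
\[\mathsf m^\flat:S^rE\otimes S^sE\to S^{r+s}E,\qquad\mathsf d^\flat:S^{r+s}E\to S^rE\otimes S^sE\]
do not depend on $X$.

We check that both maps are non-zero. The highest weight vector $e_1^{2r}\otimes e_1^{2s}\otimes v_\rho$ lies in $I^S_rI^S_s\St$. The map $\mathsf m$ is induced by a non-zero multiple of multiplication, so it does not kill this vector. Hence $\mathsf m^\flat\neq0$. The functor $\Phi\Sigma\cong\Xi\Theta$ is faithful on modules with a good filtration, so $\mathsf m$ is non-zero at $S_\rho$. Duality fixes $S_\rho$ and the modules $\one_j$, and commutes with $\circ$ and $\pr$. It therefore takes $\mathsf m$ at $S_\rho$ to a non-zero multiple of $\mathsf d$ at $S_\rho$. Hence $\mathsf d^\flat\neq0$.

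The spaces of homomorphisms in either direction between $\Lambda^rE\otimes\Lambda^sE$ and $\Lambda^{r+s}E$ are one-dimensional. So $\Theta\mathsf m^\flat$ and $\Theta\mathsf d^\flat$ are non-zero multiples of exterior multiplication and comultiplication. By (P3) and Lemma \ref{xi}, the isomorphism \eqref{truncate} becomes
\[I_\gamma S_{\rho+2\alpha}\cong\Xi\Theta(S^\gamma E\otimes\nabla(\alpha))\cong\Xi(\Lambda^\gamma E\otimes\Delta(\alpha')),\]
and $\theta_{i,t}$ becomes a non-zero multiple of $\Xi(\square_{i,t}\otimes\id)$. Now apply (P2) and the exactness of $\Xi$.
\end{proof}

\begin{thm}\label{tensor}
Let $\lambda=\rho_k[\alpha,\beta]$. Then $\End(S_\lambda)\cong\End_{\GL_N}(M(\alpha',\beta'))$ for all $N\geq|\alpha|+|\beta|$. If $k\geq|\alpha|+|\beta|$, then $S_\lambda\cong\Xi M(\alpha',\beta')$, and the two modules $S_\lambda$ and $M(\alpha',\beta')$ have isomorphic submodule lattices.
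\end{thm}

\begin{proof}
By Lemmas \ref{branching} and \ref{xi}, it is enough to prove that $S_\lambda\cong\Xi M(\alpha',\beta')$ when $k\geq|\alpha|+|\beta|$.

Work over a quantum group of rank at least $|\lambda|$. For a composition $\gamma$ of $|\beta|$, put $B_\gamma=I^\Lambda_\gamma\nabla_q(\rho+2\alpha)$, so that $\Sch B_\gamma\cong I_\gamma S_{\rho+2\alpha}$. By Lemma \ref{pieri}, $B_\gamma$ has a good filtration in which $\nabla_q(\rho[\alpha,\delta])$ has multiplicity equal to the Kostka number $K_{\delta\gamma}$, and no other factors occur.

If $\delta\triangleright\beta$, then $\rho[\alpha,\delta]\triangleleft\lambda$. So $\nabla_q(\lambda)$ is a quotient of $B_\beta$. Moreover $\lambda$ is not a weight of any $B_{\beta(i,t)}$, so every map $B_{\beta(i,t)}\to\nabla_q(\lambda)$ is zero. Thus the surjection $B_\beta\to\nabla_q(\lambda)$ kills the image of each $\theta_{i,t}$. Applying $\Sch$ and Lemma \ref{cokernel}, we obtain a surjection $\Xi M(\alpha',\beta')\to S_\lambda$.

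To finish, we compute $\dim I_\beta S_{\rho+2\alpha}$ in two ways. The first uses $B_\beta$. The second uses Lemma \ref{cokernel} and the good filtration of $\Lambda^\beta E$. We find that
\[\sum_\delta K_{\delta\beta}\dim S_{\rho[\alpha,\delta]}=\sum_\delta K_{\delta\beta}\dim\Xi M(\alpha',\delta').\]
This holds for every partition $\beta$ of the given size, and the Kostka matrix is invertible. So our surjection is between spaces of equal dimension.
\end{proof}

\section{Decomposability of $M(\mu,\nu)$ when $\Char\F\neq2$}

From now on we work with the classical group $G=\GL_N$ only. Except in the final theorem of this section, $p$ is arbitrary. If $\mu$ or $\nu$ is empty, then $M(\mu,\nu)$ has a simple socle or a simple head, so it is indecomposable.

Let $\ct(\lambda)=\sum_i\bigl(\binom{\lambda_i}{2}-(i-1)\lambda_i\bigr)$ be the sum of the contents of the nodes of $\lambda$. The Casimir element
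\[C=\sum_{i<j}X_{ji}X_{ij}+\sum_i\left(\binom{X_{ii}}{2}-(i-1)X_{ii}\right)\]
is central in $\Dist(G)$, and acts on $\Delta(\lambda)$ as the scalar $\ct(\lambda)$. If $\lambda$ is a constituent of $M(\mu,\nu)$, then $L(\lambda)$ is a composition factor. The generalised eigenspaces of $C$ are direct summands, so the next result gives necessary conditions for indecomposability.

\begin{prop}\label{necessary}
Let $\mu$ and $\nu$ be non-empty. Suppose that $\ct(\lambda)$ takes the same value modulo $p$ on all constituents $\lambda$ of $M(\mu,\nu)$. Then one of the following holds.
\begin{enumerate}
\item One of $\mu,\nu$ is $(1)$, and the addable nodes of the other have congruent contents modulo $p$.
\item One of $\mu,\nu$ is $(r)$, the other is $(1^s)$, and $r+s\equiv0\pmod p$.
\item $p=2$, $\mu=(a^b)$, $\nu=(c^d)$, and $a+b+c+d$ is even.
\end{enumerate}
\end{prop}

\begin{proof}
If $\mu$ or $\nu$ is $(1)$, then Pieri's rule gives case 1. So assume that both have at least two nodes.

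Suppose first that each has at least two columns. Let $x_1\geq x_2$ be the lengths of the first and last columns of $\mu$, and define $y_1\geq y_2$ similarly for $\nu$. Put $z_i=x_i+y_i$. The product of the two columns $(1^{x_i})$ and $(1^{y_i})$ has constituents $(1^{z_i})$ and $(1^{z_i})+\gamma_i$, where $\gamma_i=\varepsilon_1-\varepsilon_{z_i}$ in terms of the standard basis of the weight lattice.

The triples $(\mu,\nu,\lambda)$ with $c^\lambda_{\mu\nu}\neq0$ are closed under addition, as one sees by multiplying singular vectors in characteristic zero. Let $\lambda$ be the sum of $(1^{z_1})$, $(1^{z_2})$ and all the remaining columns of $\mu$ and $\nu$. Then $\lambda$, $\lambda+\gamma_1$, $\lambda+\gamma_2$ and $\lambda+\gamma_1+\gamma_2$ are all constituents. The formula for $\ct$ gives
\[\ct(\lambda+\gamma_1+\gamma_2)-\ct(\lambda+\gamma_1)-\ct(\lambda+\gamma_2)+\ct(\lambda)=\gamma_1\cdot\gamma_2.\]
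The right-hand side is $2$ if $z_1=z_2$, and $1$ otherwise. So $p=2$, $x_1=x_2$ and $y_1=y_2$, which means that $\mu$ and $\nu$ are rectangles.

Conjugation preserves Littlewood--Richardson coefficients and negates $\ct$. So the same conclusion holds if $\mu$ and $\nu$ each have at least two rows. In the only remaining situation, one of them is a row and the other is a column.

In every case we may therefore write $\mu=(a^b)$ and $\nu=(c^d)$, with $b\geq d$ say. Both $\mu+\nu$ and $\mu+\nu-\varepsilon_d+\varepsilon_{b+1}$ are constituents, and their values of $\ct$ differ by $a+c+b-d$. This gives the congruences in cases 2 and 3.
\end{proof}

We turn to sufficiency. The next argument adapts the calculation of minimal polynomials made by Ellers and Murray \cite{em} for induced Specht modules.

\begin{prop}\label{onenode}
If all addable nodes of $\mu$ have congruent contents modulo $p$, then $\Delta(\mu)\otimes E$ is indecomposable.
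\end{prop}

\begin{proof}
Let the addable nodes lie in rows $1=j_1<\dots<j_r$, and let $z\in\F$ be their common content. The module has a Weyl filtration with $r$ factors. The operator $\Omega=C-\ct(\mu)$ acts as $z$ on each of them. If the module were decomposable, then each summand would have a Weyl filtration with fewer than $r$ factors, and we would have $(\Omega-z)^{r-1}=0$.

On $\Delta(\mu)\otimes E$ we have $\Omega=\sum_{i,j}X_{ij}\otimes X_{ji}$. Embed the module in $\Lambda^{\mu'}E\otimes E$, where this formula is a sum over the columns of $\mu$. The term for a given column exchanges the last tensor factor with an entry of that column, in all possible ways.

For each $1\leq t<r$ choose a column of length $j_{t+1}-1$. Let $y$ be the basis vector obtained from $v_\mu\otimes e_1$ by replacing $e_{j_t}$ with $e_{j_{t+1}}$ in the $t$th chosen column, for every $t$. Each application of $\Omega$ changes at most one column, so $y$ does not occur in $\Omega^i(v_\mu\otimes e_{j_r})$ for $i<r-1$. For $i=r-1$ it arises in exactly one way, by changing the chosen columns in the order $t=r-1,\dots,1$. So $y$ has coefficient $\pm1$ in $(\Omega-z)^{r-1}(v_\mu\otimes e_{j_r})$.
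\end{proof}

The remaining proofs all rest on the following observation.

\begin{lem}\label{top}
Let $K$ be a direct summand of a $G$-module $M$, with projection $P$, and let $\lambda$ be a maximal weight of $K$. Then every vector of $K_\lambda$ is singular. Moreover, $P$ kills every vector of weight $\lambda$ of the form $X_{ji}^{(r)}y$ with $i<j$ and $r\geq1$.
\end{lem}

\begin{proof}
Both claims hold because $K$ has no vectors of weight $\lambda+r(\varepsilon_i-\varepsilon_j)$.
\end{proof}

\begin{prop}\label{column}
Let $a\geq2$ and $b,d\geq1$. Suppose that $a+b+d+1\equiv2t\pmod p$ for all $1\leq t\leq\min(b,d)$. Then $M((a^b),(1^d))$ is indecomposable.
\end{prop}

\begin{proof}
By (P3), it is enough to prove that $M=\nabla(b^a)\otimes S^dE$ is indecomposable. This module has a good filtration with labels $\lambda^t=(b+d-t,b^{a-1},t)$ for $0\leq t\leq\min(b,d)$, each occurring once. Suppose that $M$ decomposes. Then it has a summand $K$ whose highest weight is $\lambda^t$ for some $t\geq1$.

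All the labels have at most $a+1$ parts, so we may truncate to $N=a+1\geq3$. Then $M$ is $\det^b\otimes S^dE\otimes S^b(E^*)$. We view it as the space of polynomials of bidegree $(d,b)$ in variables $x_1,\dots,x_N$ and $y_1,\dots,y_N$. For $i\neq j$, the element $X_{ji}$ acts as the derivation with $x_i\mapsto x_j$ and $y_j\mapsto-y_i$. Put
\[Q=\sum_ix_iy_i,\qquad g=Q^{t-1}x_1^{d-t}y_N^{b-t},\qquad u_i=x_iy_ig.\]
The singular vectors of weight $\lambda^t$ are the multiples of $Qg=\sum_iu_i$, so $Qg\in K$. We compute
\[X_{i+1,i}(x_iy_{i+1}g)=\begin{cases}(d-t+1)u_2-u_1&\text{if }i=1,\\u_{i+1}-u_i&\text{if }1<i<N-1,\\u_N-(b-t+1)u_{N-1}&\text{if }i=N-1.\end{cases}\]
By Lemma \ref{top}, the projection $P$ onto $K$ kills all these vectors. Hence
\[Qg=P(Qg)=\bigl((d-t+1)+(N-2)+(b-t+1)\bigr)Pu_2=(a+b+d+1-2t)Pu_2=0,\]
which is absurd.
\end{proof}

\begin{thm}\label{odd}
In cases 1 and 2 of Proposition \ref{necessary}, the module $M(\mu,\nu)$ is indecomposable. If $p\neq2$ and $\mu,\nu$ are non-empty, then it is decomposable in all other cases.
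\end{thm}

\begin{proof}
Case 1 is Proposition \ref{onenode}, up to interchanging $\mu$ and $\nu$. Case 2 with $r=1$ is included in case 1. Case 2 with $r\geq2$ is Proposition \ref{column} with $(a,b,d)=(r,1,s)$. The last statement follows from Proposition \ref{necessary}.
\end{proof}

\section{Lie algebra actions on $M(\mu,\nu)$ for two rectangles}

Throughout this section we assume that
\[p=2,\qquad\mu=(a^b),\qquad\nu=(c^d),\qquad2\leq c\leq a,\qquad a+b\equiv c+d\pmod2,\]
and we write $M=M(\mu,\nu)$. In general $M$ has neither a good filtration nor a Weyl filtration. We prove two lemmas which nevertheless control the maximal weights of its summands.

We realise $\nabla(\nu)$ as the degree $c$ part of the homogeneous coordinate ring of the Grassmannian of $d$-planes. It is spanned by the products of $c$ Pl\"ucker coordinates $[I]$. Here $I$ is a $d$-subset of $\{1,\dots,N\}$, and $[I]$ transforms like $\bigwedge_{i\in I}e_i$. The group generated by the root subgroups for $i\leq d<j$ has a dense orbit on the Grassmannian. Therefore
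\begin{equation}\label{fixed}
\text{if $y\in\nabla(\nu)$ is killed by all $X_{ij}^{(r)}$ with $i\leq d<j$ and $r\geq1$, then $y\in\F v_\nu$.}
\end{equation}

Write $E=V\oplus W$, where $V$ is spanned by $e_1,\dots,e_b$ and $W$ by the other basis vectors. Put $L=\GL(V)\times\GL(W)$. Let $\DD$ be the hyperalgebra of the lower unipotent group $\Hom(V,W)$. It is commutative, with a basis consisting of the products $\prod_{i\leq b<j}X_{ji}^{(m_{ji})}$. Let $\DD^+$ be its augmentation ideal. For a $G$-module $Z$, put $H(Z)=Z/\DD^+Z$, which is an $L$-module.

\begin{lem}\label{coinvariants}
The map $y\mapsto v_\mu\otimes y$ induces an isomorphism of $L$-modules $\det_V^a\otimes\nabla(\nu)\cong H(M)$. Under its inverse, the class of $\xi v_\mu\otimes y$ corresponds to $\xi y$, for $\xi\in\DD$.
\end{lem}

\begin{proof}
We have $\Delta(\mu)=\DD v_\mu\cong\DD/J$, where $J$ is the annihilator of $v_\mu$. The antipode of $\DD$ is the identity, since $p=2$. So $\xi v_\mu\otimes y\mapsto\xi y$ induces an isomorphism $H(M)\cong\nabla(\nu)/J\nabla(\nu)$. We must show that $J$ kills $\nabla(\nu)$.

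Let $u$ be a generic element of $\Hom(V,W)$. The coordinates of $u\cdot(e_1\wedge\dots\wedge e_b)$ are all the minors of $u$, including the empty minor $1$. As $v_\mu=(e_1\wedge\dots\wedge e_b)^{\otimes a}$, the ideal $J$ consists of the distributions which vanish on all products of $a$ minors.

Each matrix coefficient of $u$ on $\Lambda^dE$ is a minor or zero. So each matrix coefficient on $(\Lambda^dE)^{\otimes c}$ is a product of $c$ minors or zero. Since $c\leq a$, the ideal $J$ kills this module, and hence also its quotient $\nabla(\nu)$.
\end{proof}

For a weight $\lambda$ and $0\leq r\leq N$, put $t_r(\lambda)=\lambda_{r+1}+\dots+\lambda_N$.

\begin{lem}\label{parity}
Let $\lambda$ be a maximal weight of a direct summand $K$ of $M$. Then $t_r(\lambda)$ is even whenever $r\not\equiv a+b\pmod2$.
\end{lem}

\begin{proof}
Write $X_{ij}=A_{ij}+B_{ij}$ on $M$, where $A_{ij}$ acts on the first factor and $B_{ij}$ on the second. We first claim that
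\begin{equation}\label{quadratic}
\sum_{i=1}^NA_{ji}A_{ij}=(N+a-b)A_{jj}.
\end{equation}
It suffices to check this on the irreducible module of highest weight $(a^b)$ in characteristic zero. That module is spanned by the products of $a$ maximal minors of a $b\times N$ matrix $(x_{si})$, and $A_{ji}=\sum_sx_{sj}\partial_{si}$. The operator $D_{ts}=\sum_ix_{ti}\partial_{si}$ acts on it as $a\delta_{ts}$, and $D_{ts}\partial_{tj}=\partial_{tj}D_{ts}-\partial_{sj}$. Hence
\[\sum_iA_{ji}A_{ij}=NA_{jj}+\sum_{s,t}x_{sj}D_{ts}\partial_{tj}=(N+a-b)A_{jj},\]
as claimed.

In characteristic $2$ we have $A_{jj}^2=A_{jj}$ and $A_{ji}A_{ij}+A_{ij}A_{ji}=A_{ii}+A_{jj}$. So
\[\sum_{i,j>r}A_{ji}A_{ij}=(N-r)\sum_{j>r}A_{jj}.\]
Summing \eqref{quadratic} over $j>r$ and subtracting, we get
\[\sum_{i\leq r<j}A_{ji}A_{ij}=(a+b+r)\sum_{j>r}A_{jj}.\]
The same formula holds for the $B_{ij}$, because $c+d\equiv a+b$.

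Now take $0\neq f\in K_\lambda$. For $i<j$ we have $X_{ij}f=0$, that is, $A_{ij}f=B_{ij}f$. Therefore
\[\sum_{i\leq r<j}X_{ji}A_{ij}f=\sum_{i\leq r<j}(A_{ji}A_{ij}+B_{ji}B_{ij})f=(a+b+r)\,t_r(\lambda)f.\]
By Lemma \ref{top}, the projection onto $K$ kills the left-hand side. It fixes the right-hand side, so $(a+b+r)t_r(\lambda)$ is even.
\end{proof}

\section{Decomposability when $\Char\F=2$}

\begin{prop}\label{rectangles}
Suppose $p=2$, $a,c\geq2$ and $a+b+c+d$ is even. Then $M((a^b),(c^d))$ is indecomposable.
\end{prop}

\begin{proof}
By duality we may assume that $c\leq a$, and we use the notation of Section 5. Suppose that $M$ decomposes. The weight $\mu+\nu$ has multiplicity one, so there is a non-zero summand $K$ in which it does not occur. Let $P$ be the projection onto $K$. We shall choose a maximal weight of $K$, restrict its shape in three steps, and then rule out the one shape that is left.

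\medskip
\noindent\textbf{Step 1: the choice of weight.}
For a $G$-module $Z$, let $Z_k$ be the sum of the weight spaces $Z_\eta$ with $t_b(\eta)=k$. Take $k$ minimal with $K_k\neq0$. Then $K_k=H(K)_k$. By Lemma \ref{coinvariants}, this is a direct summand of the $L$-module $\det_V^a\otimes\nabla(\nu)_k$.

For $\kappa\subseteq\nu$, put $\kappa^*=(c-\kappa_d,\dots,c-\kappa_1)$. The skew Schur function $s_{\nu/\kappa}$ equals $s_{\kappa^*}$. So by (P1), $\nabla(\nu)_k$ has a good filtration with factors $\nabla_V(\kappa^*)\boxtimes\nabla_W(\kappa)$. There is one factor for each $\kappa\subseteq\nu$ of size $k$ with $\ell(\kappa^*)\leq b$. The summand $K_k$ has a good filtration involving some of these factors, twisted by $\det_V^a$.

Choose $\kappa$ maximal in the dominance order among those occurring in $K_k$. Let $\lambda$ be the weight whose first $b$ entries are $\mu+\kappa^*$ and whose later entries are $\kappa$. The map $\kappa\mapsto\kappa^*$ preserves the dominance order. Hence $\lambda$ is a maximal weight of $K$, and $\dim K_\lambda=1$.

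Put $g=\min(b,d)$ and $h=\max(b,d)$. If $b\geq d$, let $\tau=\kappa$. If $b<d$, then $\kappa=(c^{d-b},\tau)$ for some partition $\tau$. In both cases
\begin{equation}\label{lambda}
\lambda=\mu+\nu+(-\tau_g,\dots,-\tau_1,0^{h-g},\tau_1,\dots,\tau_g),
\end{equation}
and $\tau$ is non-empty by the choice of $K$.

Identify $K_\lambda$ with $\F$, and define a linear form $\chi$ on the weight space $\nabla(\nu)_{\lambda-\mu}$ by $\chi(y)=P(v_\mu\otimes y)$. Write $[i]=\{1,\dots,i\}$ and $\langle j\rangle=\{b+1,\dots,b+j\}$. The $L$-singular vectors in $\nabla(\nu)_{\lambda-\mu}$ form a one-dimensional space, spanned by
\[y_\kappa=\prod_{s=1}^c\bigl[\,[d-\kappa'_s]\cup\langle\kappa'_s\rangle\,\bigr].\]
Under the isomorphism of Lemma \ref{coinvariants}, this space corresponds to $K_\lambda$. Therefore
\begin{equation}\label{nonzero}
\chi(y_\kappa)\neq0.
\end{equation}

\medskip
\noindent\textbf{Step 2: $\tau$ is $2$-restricted.}
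Let $W'$ be the span of $e_{h+1},\dots,e_N$. Let $Z$ be the sum of the weight spaces of $K$ whose weights agree with $\lambda$ in the first $h$ entries.

By the maximality of $\kappa$, the subspace of $K$ on which the first $b$ entries agree with $\lambda$ is isomorphic to $\nabla_W(\kappa)$. If $b<d$, we further require the next $d-b$ entries to equal $c$, which removes the first $d-b$ rows of $\kappa$. So in both cases $Z\cong\nabla_{W'}(\tau)$ as a $\GL(W')$-module.

The space $Z$ is killed by all $X_{ij}^{(r)}$ with $i\leq h$, $i<j$ and $r\geq1$. For $i\leq b<j$ this follows from the minimality of $k$. For $i<j\leq b$ it follows from the maximality of $\kappa^*$. For $b<i\leq h$ it holds because no weight of $\nabla_W(\kappa)$ has an entry greater than $c$.

Take a non-zero weight vector $f\in Z$, and write $f=\sum_iu_i\otimes y_i$, where the $u_i$ form a weight basis of $\Delta(\mu)$. Choose $u_i$ of minimal weight subject to $y_i\neq0$. Then $y_i$ is killed by the same operators as $f$. By \eqref{fixed}, $y_i$ is a multiple of $v_\nu$. So taking the coefficient of $v_\nu$ defines an injective map $Z\to\Delta(\mu)$. This map is $\GL(W')$-equivariant, because $v_\nu$ spans the part of $\nabla(\nu)$ of degree zero in $W'$.

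Now $\Delta(\mu)$ embeds in a tensor power of $E$, and that restricts to a direct sum of tensor powers of $W'$. Hence the socle $L_{W'}(\tau)$ of $Z$ embeds in $W'^{\otimes|\tau|}$. By duality it is also a quotient of $W'^{\otimes|\tau|}$, so it has the weight $(1^{|\tau|})$. By Steinberg's tensor product theorem, $\tau_i-\tau_{i+1}\leq1$ for all $i$.

\medskip
\noindent\textbf{Step 3: $\tau$ has an odd number of parts equal to $1$.}
Put $r=\kappa'_1$ and $s=\kappa'_2$. Since $c\geq2$, the number of parts of $\tau$ equal to $1$ is $r-s$. It is positive by Step 2. Let $y'$ be the product of the last $c-2$ factors of $y_\kappa$. For $i,j\in\langle r\rangle\setminus\langle s\rangle$ put
\[y_{ij}=\bigl[\,[d-r]\cup\{d-s\}\cup(\langle r\rangle\setminus\{i\})\,\bigr]\,\bigl[\,[d-s-1]\cup\langle s\rangle\cup\{j\}\,\bigr]\,y'.\]
Apply the Pl\"ucker relation which exchanges the index $d-s$ in the second factor of $y_\kappa$ with each index in the first factor. It gives
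\[y_\kappa=\sum_{j=b+s+1}^{b+r}y_{jj}.\]
For $b+s<j<b+r$, the operator $X_{j+1,j}$ kills $v_\mu$ and $y'$, and
\[X_{j+1,j}\,y_{j+1,j}=y_{jj}+y_{j+1,j+1}.\]
By Lemma \ref{top}, all the values $\chi(y_{jj})$ are therefore equal. So \eqref{nonzero} forces $r-s$ to be odd.

\medskip
\noindent\textbf{Step 4: $\tau$ is a column, $b=d$, and $a$ and $c$ are even.}
Put $\sigma_r=t_r(\lambda)-t_r(\mu+\nu)$. Apply Lemma \ref{parity} to the weight $\lambda$ of $K$ and to the weight $\mu+\nu$ of $M$. We find that $\sigma_r$ is even whenever $r\not\equiv a+b$. In particular, no two consecutive values $\sigma_r$ are odd. By \eqref{lambda},
\[\sigma_r=|\tau|\quad\text{for }g\leq r\leq h,\qquad\sigma_{h+i}=\tau_{i+1}+\tau_{i+2}+\cdots\quad\text{for }i\geq0.\]

Let $l$ be the number of parts of $\tau$ equal to $1$, which is odd by Step 3. If $\tau$ had a larger part, then by Step 2 it would have a part equal to $2$. The odd numbers $l+2$ and $l$ would then be consecutive values of $\sigma_r$. Hence $\tau=(1^l)$. Now $\sigma_r=l$ is odd for $g\leq r\leq h$. This forces $g=h$, and also $b\equiv a+b$. So $b=d$ and $a$ is even, and therefore $c$ is even too.

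\medskip
\noindent\textbf{Step 5: the contradiction.}
We now have $\lambda-\mu=(c^{d-l},(c-1)^l,1^l)$. Put $I=[d]\setminus[d-l]$ and $J=\langle l\rangle$. The weight space $\nabla(\nu)_{\lambda-\mu}$ is spanned by the monomials
\begin{equation}\label{monomial}
\prod_{s=1}^c\bigl[\,([d]\setminus I_s)\cup J_s\,\bigr].
\end{equation}
Here $I=I_1\sqcup\dots\sqcup I_c$ and $J=J_1\sqcup\dots\sqcup J_c$, with $|I_s|=|J_s|=:m_s\geq0$.

The permutation matrices in $\mathfrak S_I\times\mathfrak S_J$ fix $v_\mu$. They also act trivially on the one-dimensional space $K_\lambda$, since they are generated by involutions and $p=2$. So the value of $\chi$ on \eqref{monomial} depends only on $m=(m_1,\dots,m_c)$. Call it $\chi_m$.

On the affine chart where the Pl\"ucker coordinate indexed by $[d]$ equals $1$, the $s$th factor of \eqref{monomial} is the $(I_s,J_s)$-minor of a generic matrix, and $y_\kappa$ is its $(I,J)$-minor. Laplace expansion along a fixed partition $(I_s)$ writes $y_\kappa$ as the sum of the monomials \eqref{monomial} over all choices of $(J_s)$. Hence
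\[\chi(y_\kappa)=\binom{l}{m_1,\dots,m_c}\chi_m.\]
By \eqref{nonzero} the multinomial coefficient is odd. So $\chi$ takes the same value on all the monomials \eqref{monomial}.

We deduce that
\begin{equation}\label{kill}
\chi(X_{ji}y)=0\quad\text{for $i\leq d<j$ and all $y\in\nabla(\nu)$ of weight $\lambda-\mu+\varepsilon_i-\varepsilon_j$.}
\end{equation}
Indeed, we may assume that $y$ is a product of Pl\"ucker coordinates. Its weight shows that $i\in I$ and $j\in J$, that every factor contains $i$, and that no factor contains $j$. So $X_{ji}y$ is a sum of $c$ monomials \eqref{monomial}, and $c$ is even.

Finally, take $0\neq f\in K_\lambda$. Since $\Delta(\mu)=\DD v_\mu$, we can write
\[f=v_\mu\otimes y_0+\sum_\xi\xi v_\mu\otimes y_\xi,\]
where $\xi$ runs over basis monomials of $\DD^+$ and every term has weight $\lambda$. We have $\lambda_j\leq1$ for $j>d$, so each $\xi$ which contributes is a non-empty product of operators $X_{ji}$ with $i\leq d<j$. By Lemmas \ref{top} and \ref{coinvariants}, $P(\xi v_\mu\otimes y_\xi)=\chi(\xi y_\xi)$. This is zero by \eqref{kill}. Thus $f=Pf=P(v_\mu\otimes y_0)$.

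Since $a$ is even, $L(\mu)$ is a Frobenius twist, and every $X_{ij}$ acts on it as zero. The image of $f$ in $L(\mu)\otimes\nabla(\nu)$ is killed by $X_{ij}$ for $i<j$. Taking the coefficient of $v_\mu$, we see that $X_{ij}y_0=0$ for $i\leq d<j$. The higher divided powers of these operators kill $y_0$ because $\lambda_j\leq1$. By \eqref{fixed}, $y_0$ is a multiple of $v_\nu$. But its weight $\lambda-\mu$ is not $\nu$, so $y_0=0$. Hence $f=0$, and this contradiction completes the proof.
\end{proof}

Every case has now been dealt with, and we can state the classification.

\begin{thm}\label{main}
Let $\F$ be a field of characteristic $p\geq0$, and let $\lambda=\rho_k[\alpha,\beta]$ be a $2$-separated partition. Then $S_\lambda$ is indecomposable if and only if at least one of the following holds.
\begin{enumerate}
\item One of $\alpha,\beta$ is empty.
\item $p>0$, one of $\alpha,\beta$ is $(1)$, and all addable nodes of the other have congruent contents modulo $p$.
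\item $p>0$, one of $\alpha,\beta$ is a row $(r)$, the other is a column $(1^s)$, and $p$ divides $r+s$.
\item $p=2$, and $\alpha=(a^b)$ and $\beta=(c^d)$ are non-empty rectangles, not both single rows, with $a+b+c+d$ even.
\item $p=2$, $\alpha=(r)$ and $\beta=(s)$, and $r-s$ is divisible by the least power of $2$ which exceeds $\min(r,s)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{tensor}, $S_\lambda$ is indecomposable if and only if $M(\alpha',\beta')$ is. Case 1 was noted at the start of Section 4, so assume that $\alpha$ and $\beta$ are non-empty.

The three conditions in Proposition \ref{necessary} are invariant under conjugating both partitions, and none of them can hold when $p=0$. The first two are cases 2 and 3 above, and they are sufficient by Theorem \ref{odd}. It remains to consider $p=2$ and rectangles $\alpha=(a^b)$, $\beta=(c^d)$ with $a+b+c+d$ even.

If $b,d\geq2$, then $M((b^a),(d^c))$ is indecomposable by Proposition \ref{rectangles}. If exactly one of $b,d$ is $1$, then it is indecomposable by Proposition \ref{column}, after interchanging $\alpha$ and $\beta$ if necessary. This gives case 4.

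Finally, let $\alpha=(r)$ and $\beta=(s)$, where we may assume that $r\geq s$. By Lemma \ref{branching} we may take $k=1$, so that $\lambda=(2r+1,1^{2s})$. Murphy's criterion, Theorem \ref{hooks}(1), is then exactly the condition in case 5.
\end{proof}

\begin{rem}
Take $\alpha=(r)$ and $\beta=(s)$ with $r\geq s\geq1$, and suppose $p\neq2$. The theorem says that $S_\lambda$ is indecomposable only when $s=1$ and $p$ divides $r+1$. For $k=1$ and $k=2$ this recovers Theorem \ref{hooks}(2). As an instance of case 4, the module $S_{(5,4,2,2,1)}$ is indecomposable in characteristic $2$, although it decomposes in every other characteristic.
\end{rem}

Taking $k=2$, $\alpha=(a/2-1,1)$ and $\beta=(b/2)$ settles decomposability for the whole family considered by Dodge and Fayers.

\begin{cor}
Let $a\geq4$ and $b\geq2$ be even. Then $S_{(a,3,1^b)}$ is indecomposable if and only if either $a=4$ and $p$ divides $b/2+2$, or $p=2$, $b=2$ and $a\equiv2\pmod4$.
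\end{cor}

\end{document}
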